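\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Interaction-independent atom number distributions and filling-resolved spin dynamics in lattice-confined spinor gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a theoretical study of how spin mixing can reveal the atom number distribution of a spin-1 gas in a deep lattice when the interaction strengths are unknown. Existing analyses assign the lines of a quench spectrum to site occupations $n$ through an interaction model, and cannot detect singly occupied sites. We show that two sweeps of the quadratic Zeeman energy and a few global pulses turn the total spin-0 population into a series of Zernike polynomials, whose $n$th coefficient gives the number of sites holding $n$ atoms. This relation is exact in the adiabatic limit for every $n\geq1$, even with multi-body and site-dependent interactions. All occupations up to $D$ follow from $D$ pulse settings, errors are amplified only as $\sqrt{n+1}$, and a solvable ramp bounds the error at finite sweep speed. Additional sweeps isolate the quench dynamics of each occupation, even when spin-mixing frequencies coincide.
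\end{abstract}

\maketitle

Spinor gases in deep optical lattices form arrays of few-body systems, in which collisions coherently convert pairs of spin-0 atoms into atoms of opposite spin projections~\cite{RMP,Law}. These oscillations have been used to measure spin-dependent interactions~\cite{Widera} and to detect number squeezing~\cite{Gerbier}. Following a proposal in Ref.~\cite{Mahmud}, Chen \textit{et al.} showed that the oscillation spectrum after a quench also reveals the distribution of site occupations $n$ in an inhomogeneous sodium gas~\cite{Chen}. The method was extended to nonadiabatic lattice ramps~\cite{Austin}, and recently to fits of the full complex spectrum that detect three-body interactions~\cite{Binegar}. Like clock-shift spectroscopy~\cite{Campbell} and phase-revival spectroscopy~\cite{Will}, it identifies $n$ through an interaction energy. This has three costs. Sites with $n=1$ give no spin-mixing signal. Lines of different $n$ can merge, as in Ref.~\cite{Chen}, where five predicted lines appear as two peaks at low field. The result also depends on the model, and two-body and three-body analyses of the same data can yield markedly different distributions~\cite{Binegar}. A spin-mixing measurement free of these limitations has, to our knowledge, not been found.

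In this paper, we construct such a measurement by encoding $n$ in the dependence of the signal on a pulse angle. The interactions only guide the atoms along adiabatic paths, so their values drop out. We obtain an exact inversion formula for all $n\geq1$, which requires neither site-resolved imaging nor resolved spectral lines. We then bound its statistical and systematic errors, including those due to a finite sweep speed. Finally, we show how to extract the quench dynamics of any single $n$ from an inhomogeneous sample. Two ingredients are known: adiabatic preparation of singlet and twin-Fock states~\cite{Zhang,Luo,Sala,Evrard}, and the Legendre form of the parity signal of a twin-Fock state~\cite{Campos}. Inversion through the orthogonality of rotation matrices is likewise familiar in state reconstruction~\cite{Brif}. The new step is a single sequence that assigns one orthogonal polynomial to each occupation, even or odd, and reads the sum from a total spin population.

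We neglect tunnelling and atom loss, and describe a site with $n$ spin-1 bosons by
\begin{equation}
H=E_n(S)+q\,(n_1+n_{-1})~. \label{H}
\end{equation}
Here $q$ is the quadratic Zeeman energy, which microwave dressing can tune to either sign~\cite{Zhao}, $n_{m_F}$ counts atoms in the $m_F$ state, and $S$ is the total spin. The linear Zeeman energy is removed in a rotating frame. The function $E_n(S)$ contains rotationally invariant interactions of all orders and may differ from site to site. We assume only that it increases strictly with $S$, as in an antiferromagnetic gas. (If it decreases strictly, the sign of $q$ should be reversed throughout.) The model of Refs.~\cite{Mahmud,Binegar} is the special case
\begin{equation}
E_n(S)=\frac U2S(S+1)+{\rm const},\quad U=U_2+\frac{n-2}{3}V_2~, \label{U}
\end{equation}
where $U_2$ and $V_2$ are the two-body and three-body spin-dependent interactions. Let $L_n$ be the mean number of sites with $n$ atoms, and let $D$ be any upper bound on $n$. The sample has $L=\sum_{n\geq1}L_n$ occupied sites and $N=\sum_n nL_n$ atoms, and the fraction of atoms at occupation $n$ is $\chi_n=nL_n/N$.

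Each cycle starts with all atoms in $m_F=0$ at large positive $q$, as in the Quench-Q sequence of Ref.~\cite{Chen}. We call a slow sweep from large positive to large negative $q$ a passage. Pulses act identically on all atoms and are treated as instantaneous. The cycle has three steps.

(i) Perform a passage, and apply the rf rotation $e^{-i\pi S_x/2}$ when $q=0$.

(ii) Transfer the one-atom state $|v\rangle=\cos(\theta/2)|1\rangle-\sin(\theta/2)|{-1}\rangle$ to $|0\rangle$, and the orthogonal combination of $|{\pm1}\rangle$ to $|1\rangle$. This takes a $\pi$ pulse on $-1\leftrightarrow0$ and a pulse of adjustable area on $0\leftrightarrow1$.

(iii) Switch $q$ back to a large positive value, perform a second passage, and count the $m_F=0$ atoms in the whole sample.

Our main result is that the mean count, as a function of $r=\sin\theta$, is in the adiabatic limit
\begin{equation}
Y(r)=\frac12\sum_{n=1}^{D}L_n\,[1-Z_n(r)]~. \label{signal}
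\end{equation}
For $n=2k+p$ with $p=0$ or $1$,
\begin{align}
Z_n(r)&=\sum_{j=0}^{k}\binom{k}{j}\binom{k+p}{j}(r^2-1)^j\,r^{n-2j}\notag\\
&=r^pP_k^{(0,p)}(2r^2-1)~, \label{Z}
\end{align}
where $P_k^{(0,p)}$ is a Jacobi polynomial~\cite{Szego}. These are Zernike radial polynomials, e.g., $Z_1=r$, $Z_2=2r^2-1$, and $Z_3=3r^3-2r$. No interaction parameter appears in Eq.~\eqref{signal}.

To derive this result, we first determine the action of a passage. Equation~\eqref{H} conserves $n$ and $M=n_1-n_{-1}$. Write $n-|M|=2\nu+\sigma$ with $\sigma=0$ or $1$. The sector $(n,M)$ is spanned by Fock states with $l=\min(n_1,n_{-1})=0,\dots,\nu$ and $n_0=2(\nu-l)+\sigma$. It is also spanned by one state for each $S=|M|+\sigma,\,|M|+\sigma+2,\dots,n$~\cite{Law}. The identity
\begin{align}
\vec S^2={}&2n+M^2+(2n_0-1)(n_1+n_{-1})\notag\\
&+2\,(a_1^\dagger a_{-1}^\dagger a_0^2+{\rm H.c.}) \label{S2}
\end{align}
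shows that $\vec S^2$ connects each $l$ to $l+1$. Since $n_0$ takes a different value for each $l$, the operators $n_0$ and $\vec S^2$ have no common nontrivial invariant subspace in the sector.

Now $n_0$ is a scalar plus a rank-two tensor, so it is tridiagonal in the $S$ basis. None of its off-diagonal elements vanishes, since that would produce a common invariant subspace. For $q\neq0$, $H$ is therefore a tridiagonal matrix with nonzero off-diagonal elements, and its spectrum is nondegenerate. The same holds at $q=0$ because $E_n(S)$ is strictly increasing. By the adiabatic theorem~\cite{Kato}, a passage carries the state $l=0$ through the state of lowest $S$ at $q=0$ into the state $l=\nu$. In the notation $|n_1,n_0,n_{-1}\rangle$, and up to a phase,
\begin{equation}
|a,b,0\rangle\to\big|\,a+\lfloor b/2\rfloor,\ b\bmod2,\ \lfloor b/2\rfloor\,\big\rangle~. \label{passage}
\end{equation}

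We can now follow one site through the cycle. At $q=0$ in step (i), an even site is a singlet and is unaffected by the rf pulse. An odd site has $S=1$ and $M=0$, and the pulse turns it into an equal superposition of $M=\pm1$. Both components are ground states of their sectors, so step (i) ends in
\begin{equation}
|\Psi_n\rangle=\begin{cases}|k,0,k\rangle, & p=0,\\[2pt]
\dfrac{|k+1,0,k\rangle+|k,0,k+1\rangle}{\sqrt2}, & p=1.\end{cases} \label{Psi}
\end{equation}
The relative phase is fixed by symmetry: exchanging $m_F=\pm1$ commutes with $H$ and $S_x$ and leaves the initial state unchanged.

After step (ii), the site is in a superposition of states $|n-b,b,0\rangle$, where $b$ is the previous occupation of $|v\rangle$. These states have different $M$ and do not interfere in step (iii). By Eq.~\eqref{passage}, the site contributes $b\bmod2$ to the count. Its mean contribution is thus $(1-\langle\Psi_n|\Pi|\Psi_n\rangle)/2$, where $\Pi=(-1)^b$ acts as the reflection
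\begin{equation}
a_1^\dagger\to r a_{-1}^\dagger-a_1^\dagger\cos\theta,\quad a_{-1}^\dagger\to r a_1^\dagger+a_{-1}^\dagger\cos\theta~. \notag
\end{equation}
The element $\langle k,0,k+p|\Pi|k+p,0,k\rangle$ is the coefficient of $x^ky^{k+p}$ in $(ry-x\cos\theta)^{k+p}(rx+y\cos\theta)^k$, which is the sum in Eq.~\eqref{Z}. For odd $n$, the two diagonal elements of $\Pi$ cancel, because the transformation $a_1\to a_{-1}$, $a_{-1}\to-a_1$ exchanges the two Fock states up to signs and sends $\Pi$ to $(-1)^n\Pi$. Hence $\langle\Psi_n|\Pi|\Psi_n\rangle=Z_n(r)$ for every $n$. Summing over sites proves Eq.~\eqref{signal}. Initial coherences between different number configurations play no role, since the cycle and the count commute with every site occupation.

Equation~\eqref{signal} can be inverted in closed form. The polynomial $Z_n$ has degree $n$ and $Z_n(1)=1$. Substituting $x=2r^2-1$ in the Jacobi orthogonality relation~\cite{Szego} gives
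\begin{equation}
\int_{-1}^{1}Z_n(r)Z_{n'}(r)\,|r|\,dr=\frac{\delta_{nn'}}{n+1}~, \label{orth}
\end{equation}
where polynomials of opposite parity are orthogonal by symmetry. Let $r_0=1$ and $r_1,\dots,r_D$ be the zeros of $Z_{D+1}-Z_D$. They are the Gauss--Radau nodes for the weight $|r|$. Thus $r_1,\dots,r_D$ lie in $(-1,1)$, and there are weights $w_i>0$ of unit sum for which the quadrature is exact through degree $2D$~\cite{Gautschi}. The square matrix $O_{ni}=\sqrt{(n+1)w_i}\,Z_n(r_i)$ with $0\leq n,i\leq D$ is then orthogonal, so $w_i^{-1}=\sum_{n=0}^D(n+1)Z_n(r_i)^2$. Because $Y(1)=0$, we find for all $1\leq n\leq D$
\begin{equation}
L_n=-2(n+1)\sum_{i=1}^{D}w_i\,Z_n(r_i)\,Y(r_i)~. \label{inverse}
\end{equation}
The $D$ unknowns, including $L_1$, are thus obtained from $D$ mean counts without any fit.

The orthogonality of $O$ also makes the inversion stable. Errors $\delta Y_i$ of any origin in the mean counts produce errors obeying
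\begin{equation}
\sum_{n=1}^{D}\frac{(\delta L_n)^2}{n+1}\leq4\sum_{i=1}^Dw_i(\delta Y_i)^2\leq4\max_i(\delta Y_i)^2~. \label{stable}
\end{equation}
For fixed site occupations, one count is a sum of $L$ independent binary outcomes and has variance at most $L/4$. Taking $\lceil Kw_i\rceil$ shots at $r_i$, at most $K+D$ in total, gives
\begin{equation}
{\rm Var}(L_n)\leq\sum_{i=1}^D\frac{(n+1)^2w_iZ_n(r_i)^2L}{K}\leq\frac{(n+1)L}{K}~. \notag
\end{equation}
As a numerical example, the projection noise in $L_n/L$ is at most $0.003$ for $n\leq8$, $L=10^4$, and $K=100$. This stability comes from step (i). A parity measurement on atoms that all share one spin state would give $x^n$, with $|x|\leq1$, in place of $Z_n$. A signal error $\delta[T_D(x)-1]/2$, where $T_D$ is the Chebyshev polynomial, is bounded by $\delta$ but would then shift $L_D$ by $2^{D-1}\delta$.

Spatially uniform noise in the linear Zeeman energy can be calibrated from the same signal. It adds an $n$-independent relative phase $\phi$ to the odd states in Eq.~\eqref{Psi} and leaves the even states unchanged. The odd $Z_n$ in Eq.~\eqref{signal} are therefore multiplied by one contrast $C=\langle\cos\phi\rangle$. Measuring also at $r_0$ yields all coefficients $y_n=(n+1)\sum_{i=0}^Dw_iZ_n(r_i)Y(r_i)$. These satisfy $2y_0=L$, $-2y_n=L_n$ for even $n\geq2$, and $-2y_n=CL_n$ for odd $n$. The first two relations give the total number of odd sites, and the third then gives $C$ and each odd $L_n$, provided $C\neq0$.

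To understand how slow a passage must be, we take the interaction of Eq.~\eqref{U} with $U>0$. We let $q$ fall from $q_{\max}$ to $q_{\min}$ as $e^{-t/\tau}$, switch its sign, and let $|q|$ grow back as $e^{t/\tau}$. Define $B=Un(n+1)/2$ and assume $q_{\max}\geq B$. We will show that each half passage reaches its target state, up to a phase, with a norm error of at most
\begin{equation}
\epsilon_1=\frac{1}{\sqrt{\sinh(2\pi U\tau/\hbar)}}+\frac{B}{q_{\max}}+\frac{nq_{\min}\tau}{\hbar}~. \label{eps}
\end{equation}
The first term does not grow with $n$. Its calculation uses the integrability of the single-site model~\cite{Lamacraft}. After a change of time variable, the exponential ramp is a pairing model with $1/t$ coupling~\cite{Sinitsyn,Yuzbashyan}, whose spin-1/2 version has ground-state probabilities of a similar product form~\cite{Li}. The integrals below are of the type used in Refs.~\cite{Aomoto,Nagoya}. We give the derivation in full.

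Set $\alpha=\sigma+1/2$, $\beta=|M|+1$, and $j=\nu-l$. Write the Fock amplitudes as $(-1)^l\sqrt{\omega_l}\,g_l$, where $\omega_l=\binom{\nu}{l}(\alpha)_j(\beta)_l/(\alpha+\beta)_\nu$ and $(x)_l$ is the rising factorial. The $\omega_l$ sum to one. Equation~\eqref{S2} gives $H=2U\mathcal L+2ql$ up to a constant, with
\begin{equation}
(\mathcal Lg)_l=l(j+\alpha)(g_l-g_{l-1})+j(l+\beta)(g_l-g_{l+1})~. \notag
\end{equation}
The operator $\mathcal L$ is symmetric and nonnegative for the weights $\omega_l$, and $g_l\equiv1$ is the normalized ground state at $q=0$. For an untruncated ramp $q\propto e^{-t/\tau}$, the Schr\"odinger equation becomes
\begin{equation}
s\,\frac{dg_l}{ds}=\gamma(\mathcal Lg)_l+slg_l~, \label{ode}
\end{equation}
with $s=2i\tau q/\hbar$, $\gamma=i\eta$, and $\eta=2U\tau/\hbar$.

We first solve Eq.~\eqref{ode} for ${\rm Re}\,\gamma>0$ and $s>0$. Define
\begin{align}
J_l&=\int_{\mathbb R_+^\nu}W\prod_{a\leq l}\frac1{1+\lambda_a}\prod_{a>l}\frac1{\lambda_a}\,d^\nu\lambda~,\notag\\
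W&=\prod_a\lambda_a^{\gamma\alpha}(1+\lambda_a)^{\gamma\beta}e^{-s\lambda_a}\prod_{a<b}|\lambda_a-\lambda_b|^{2\gamma}~, \notag
\end{align}
and let $I_l$, for $l<\nu$, be the same integral without the factor $1/\lambda_\nu$. Differentiation and the symmetry of $W$ give $dJ_l/ds=lJ_l-lI_{l-1}-jI_l$. Next we integrate $I_l$ by parts in $\lambda_\nu$. Symmetrizing in $\lambda_\nu$ and $\lambda_a$ replaces $2f(\lambda_a)/(\lambda_\nu-\lambda_a)$ by $f(\lambda_a)f(\lambda_\nu)$, both for $f=1/\lambda$ and for $f=1/(1+\lambda)$. Therefore
\begin{equation}
sI_l=\gamma(\alpha+j-1)J_l+\gamma(\beta+l)J_{l+1}~. \notag
\end{equation}
Eliminating $I_l$ shows that $g_l=s^{\gamma\nu(\nu-1+\alpha+\beta)}J_l$ solves Eq.~\eqref{ode}.

In the variables $\mu_a=s\lambda_a$, this solution is
\begin{align}
g_l={}&\int_{\mathbb R_+^\nu}\prod_a\mu_a^{\gamma\alpha}(s+\mu_a)^{\gamma\beta}e^{-\mu_a}\prod_{a<b}|\mu_a-\mu_b|^{2\gamma}\notag\\
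&\times\prod_{a\leq l}\frac1{s+\mu_a}\prod_{a>l}\frac1{\mu_a}\,d^\nu\mu~, \notag
\end{align}
which extends analytically to the positive imaginary $s$ axis. There $|s+\mu|\geq\max(|s|,\mu)$, so dominated convergence gives $g_l\to\Lambda(\alpha+\beta)$ as $s\to0$, while $s^{-\gamma\nu\beta}g_l=\Lambda(\alpha)\delta_{l0}+O(1/s)$ as $s\to i\infty$. Here $\Lambda$ is the Laguerre--Selberg integral~\cite{Forrester},
\begin{align}
\Lambda(x)&=\int_{\mathbb R_+^\nu}\prod_a\mu_a^{\gamma x-1}e^{-\mu_a}\prod_{a<b}|\mu_a-\mu_b|^{2\gamma}\,d^\nu\mu\notag\\
&=\prod_{a=0}^{\nu-1}\frac{\Gamma[\gamma(x+a)]\,\Gamma[1+(a+1)\gamma]}{\Gamma(1+\gamma)}~. \notag
\end{align}

The solution that starts as $s^{\gamma\nu\beta}\delta_{l0}$ thus ends with ground-state amplitude $\sum_l\omega_lg_l=\Lambda(\alpha+\beta)/\Lambda(\alpha)$. This relation extends by continuity to $\gamma=i\eta$ (see Ref.~\cite{note}), where the squared norm of the solution is $\omega_0e^{-\pi\eta\nu\beta}$. Using $|\Gamma(ix)|^2=\pi/(x\sinh\pi x)$ and $Q=e^{-2\pi U\tau/\hbar}$, we obtain the ground-state probability
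\begin{equation}
F=\prod_{a=0}^{\nu-1}\frac{1-Q^{2(\alpha+a)}}{1-Q^{2(\alpha+\beta+a)}}\geq1-\frac{Q}{1-Q^2}~. \label{F}
\end{equation}
The inequality follows by dropping the denominators and using $\alpha\geq1/2$. The norm error is at most $\sqrt{2(1-F)}$, which gives the first term of Eq.~\eqref{eps}.

The other two terms come from truncating the ramp. The spectrum of $2U\mathcal L$ lies in $[0,B]$, so $H/q$ has a gap of at least one for $q\geq B$. Its real normalized ground state $G$ then obeys $\|dG/d(1/q)\|\leq B/2$, and traces a path of length at most $B/(2q_{\max})$ between $q=\infty$ and $q_{\max}$. This length bounds the distance of $G$ from the Fock state. By Duhamel's formula, it also bounds the distance of the exact solution from $G$, up to the dynamical phase. Their sum is the second term. Setting $q=0$ below $q_{\min}$ changes the state by at most $\int2\nu q\,dt/\hbar\leq nq_{\min}\tau/\hbar$, which is the third term. The negative half of the passage is the time reverse of the positive half, with $l\leftrightarrow j$ and $\alpha\leftrightarrow\beta$. Since $H$ is real and $\beta\geq1$, Eq.~\eqref{eps} holds for it as well.

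A cycle contains four half passages, and different $M$ evolve independently in each. The final state of every site is therefore within $\epsilon=4\max\epsilon_1$ of an ideal one, with the maximum taken over sites with $n\geq2$. An ideal final state $\psi$ has $n_0\in\{0,1\}$, so $\|(n_0-1/2)\psi\|=1/2$ and $\langle n_0\rangle$ is in error by at most $\epsilon+n\epsilon^2$. Equation~\eqref{stable} then yields
\begin{equation}
|\delta L_n|\leq2\sqrt{n+1}\,(\epsilon L+\epsilon^2N)~. \label{bias}
\end{equation}
Choosing the ramp requires only upper and lower bounds on $U$. When their ratio is fixed, a cycle of duration $4\tau\ln(q_{\max}/q_{\min})=O[(\hbar/U)\ln(1/\epsilon)\ln(D/\epsilon)]$ suffices. The values $U_2/h=76$~Hz and $V_2/h=-4.8$~Hz reported in Ref.~\cite{Binegar} give $U/h\geq68$~Hz for $n\leq7$. With $\tau=5$~ms, the first term of Eq.~\eqref{eps} then contributes less than $0.007$ to $\epsilon$. A cycle certified by this worst-case bound lasts several tens of $\tau$, longer than the 40 to 80~ms records analyzed in Ref.~\cite{Chen}. Losses during that time would add to $\delta Y_i$ in Eq.~\eqref{stable}, and may limit the accessible $n$ in sodium.

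Passages can also separate the quench dynamics of different occupations. Suppose $q$ is quenched to any value for a time $t$, so that a site evolves into $\sum_lc_l(t)|l,n-2l,l\rangle$. We seek the return probability $R_n(t)=|c_0(t)|^2$, averaged over sites with $n$ atoms. Here we need one further operation, the removal of one Zeeman component without disturbing the others. We freeze the dynamics at large $|q|$, remove $m_F=1$, and transfer $m_F=0$ to $m_F=1$. The site is left in $|x,0,y\rangle$ with $x=n-2l$ and $y=l$, which is a ground state at large negative $q$. A reversed passage converts it into $|(x-y)_+,\,2\min(x,y),\,(y-x)_+\rangle$, where $x_+=\max(x,0)$. Removing $m_F=-1$ and transferring $m_F=0$ to $m_F=-1$ completes one round,
\begin{equation}
(x,y)\to\big((x-y)_+,\ 2\min(x,y)\big)~. \label{filter}
\end{equation}
As long as $x$ remains positive, $y$ doubles in each round. After $d$ rounds the first entry is thus $[x-(2^d-1)y]_+$. For $d=\lceil\log_2(D-1)\rceil$, it vanishes whenever $l\geq1$, because $x\leq D-2$. Sites with $l=0$ keep all their atoms. We finally remove $m_F=-1$ and return $m_F=1$ to $m_F=0$. The filtered sample has $L_nR_n(t)$ sites with $n$ atoms on average, and Eq.~\eqref{inverse} measures this number for every $n$. Dividing by its value at $t=0$ gives $R_n(t)$.

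This separation makes no use of the oscillation frequencies. It applies even at $q=0$, where the two-body model places the lowest lines of all even $n$ at $3U_2/h$. In that case each site has $R_n(t)=|\sum_Sp_Se^{-iE_n(S)t/\hbar}|^2$. All weights $p_S$ are positive, since an eigenvector of the tridiagonal matrix in Eq.~\eqref{S2} cannot vanish at $l=0$. Every splitting $E_n(S)-E_n(S')$ therefore appears in a record that contains only one occupation. For Eq.~\eqref{U}, the lowest frequency is $3U/h$ for even $n$ and $5U/h$ for odd $n$. The $n=2$ record gives $U_2$, the $n=3$ record gives $V_2$, and the higher records test for interactions beyond three-body order without a joint fit of populations and couplings.

In conclusion, we have shown that spin mixing determines the complete atom number distribution of a lattice-confined spin-1 gas through an exact and stable formula containing no interaction parameter. In contrast to the spectral methods of Refs.~\cite{Chen,Austin,Binegar}, it includes singly occupied sites, tolerates unknown multi-body interactions and inhomogeneous couplings, and does not require distinct frequencies. The same measurement, preceded by a logarithmic number of passages, yields the quench dynamics of each occupation separately. These results are theoretical and assume isolated, lossless sites; we report no new data and no new value of $U_2/U_0$. Comparing Eq.~\eqref{inverse} with spectra taken on the same sample would provide an independent test of the interaction models used to interpret them.

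\begin{thebibliography}{99}
\bibitem{note} Fix $\nu$, $\alpha$, and $\beta$, and take $s$ on the positive imaginary axis with ${\rm Re}\,\gamma\geq0$ small. Let $\hat l={\rm diag}(0,\dots,\nu)$, and choose a constant matrix $A$ so that $[\hat l,A]$ cancels the off-diagonal part of $\gamma\mathcal L$. The substitution $g=s^{\gamma\nu\beta}(1+A/s)u$ turns Eq.~\eqref{ode} into a diagonal system plus an $O(s^{-2})$ remainder. For $|s'|\geq|s|$, the diagonal propagator is $O(|s'/s|^\kappa)$ with $\kappa=O({\rm Re}\,\gamma)<1$. The Volterra iteration from infinity therefore converges uniformly in $\gamma$ near $i\eta$. It gives the unique solution with $u_l=\delta_{l0}+O(1/s)$, and this solution is continuous in $\gamma$. Near $s=0$ it is uniformly bounded, because $\mathcal L\geq0$ makes $\sum_l\omega_l|g_l|^2$ nondecreasing in $|s|$. Finally, $d(\sum_l\omega_lg_l)/ds=\sum_ll\omega_lg_l$ is bounded, so the limit of $\sum_l\omega_lg_l$ at $s=0$ is also continuous in $\gamma$.
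\end{thebibliography}

\end{document}
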